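\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{comments}{Comments}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\title{Characteristic Lie Algebras, the Factorization Method\\ and Nonassociative Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

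\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine which nonassociative algebras arise as reductions of the factorization method in a finite-dimensional Lie algebra, with no grading assumed. Both for the standard method and for the method with intersecting subalgebras, the necessary and sufficient condition is that an explicit Lie algebra of quadratic vector fields be finite-dimensional. The $G$-algebras and $SS$-algebras of Golubchik and Sokolov are special cases. We also obtain a strictly increasing series of identities that imply integrability, describe all reductions with a unit, and list all planar quadratic systems that the method produces.
\end{abstract}

\section{Introduction}

Let a Lie algebra be a direct sum of two vector subspaces,
\begin{equation}\label{dec}
 \fG=\fG_+\oplus\fG_-,
\end{equation}
and let $q_\pm$ be the components of $q\in\fG$. If $\fG_\pm$ are subalgebras, the system $q_t=[q_+,q]$ is solved by the standard factorization method of Adler, Kostant and Symes. The generalized method of Golubchik and Sokolov [1], [2] reduces it to linear equations under the weaker assumption
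\begin{equation}\label{gs}
 [\fH_0,\fG_\pm]\subset\fG_\pm,\qquad
 \fH_0=[\fG_+,\fG_+]_-+[\fG_-,\fG_-]_+ .
\end{equation}
A subspace $M$ with $[\fG_+,M]\subset M$ is preserved by the flow. Put $R(m)=m_+$ and
\begin{equation}\label{prod}
 m*n=[R(m),n],\qquad m,n\in M.
\end{equation}
The restricted system is then
\begin{equation}\label{top}
 m_t=m*m,
\end{equation}
and it is called the \emph{top} of the algebra $(M,*)$.

Which algebras occur in this way? In [1] (see also [3]) this was answered when $\fG$ is $\mathbb Z_2$-graded, $\fG_+=\fG_0$ and $M=\fG_1$, under one of two further assumptions. If $\fG_-$ is a subalgebra, one gets the $G$-algebras. If $[\fG_1,\fG_1]=0$, one gets the $SS$-algebras. The $G$-algebras later reappeared as Lie admissible triple algebras [4]. The standard method with $M=\fG$ leads to post-Lie algebras [5], and these two classes have a common generalization, the post-Lie--Yamaguti algebras [6].

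Each of these classes comes from a special position of $M$ in $\fG$. If $\fG$ may be infinite-dimensional there is nothing to classify, since every product on a vector space extends to a post-Lie product on the free Lie algebra over it [7]. The remaining problem is to describe the algebras that come from an arbitrary \emph{finite-dimensional} $\fG$. We know of no earlier solution, and we give one here.

We work over $\C$. An $M$-{\bf reduction} consists of a finite-dimensional Lie algebra $\fG=\fK_++\fK_-$ that is a sum of two subalgebras, a subspace $M$ with $[\fK_+,M]\subset M$, and a linear map $R:M\to\fK_+$ such that
\begin{equation}\label{red}
 m-R(m)\in\fK_-,\qquad R([h,m])=[h,R(m)]
\end{equation}
for all $m\in M$ and $h\in\fH:=\fK_+\cap\fK_-$. The product is \eqref{prod}, and by \eqref{red} the elements of $\fH$ act on it by derivations.

A decomposition satisfying \eqref{gs} gives such data, with $\fK_\pm=\fG_\pm+\fH_0$ and $\fH=\fH_0$. These are the reductions of [1], and we call them {\bf split}. Our definition differs only in not asking that $R$ extend to an $\fH$-invariant projector on all of $\fG$, which is not needed for integration. A reduction with $\fH=0$ is called {\bf standard}. We use the same three names for algebras isomorphic to the corresponding $(M,*)$.

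In Section 2 we attach to any algebra two Lie algebras of vector fields, $\fX$ and $\fY$. Our main result, Theorem 1, says that the algebra is a standard reduction if and only if $\dim\fX<\infty$, and an $M$-reduction if and only if $\dim\fY<\infty$. The reduction can be chosen split whenever the left multiplications act completely reducibly or $\fY$ is nilpotent. We do not know whether it can always be chosen split.

In Section 3 we show that the $SS$-identity is the first of an infinite series of identities that imply integrability. The series accounts for all reductions with a left unit, and its first member for all reductions with a two-sided unit. In Section 4 we linearize \eqref{top} and its analogues of every order, and give a partial answer to the question on singularities raised in [1]. In Section 5 we find all two-dimensional tops of $M$-reductions; those of $SS$-algebras were considered in [1].

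The name and the role of $\fX$ and $\fY$ are modelled on the characteristic Lie algebras of Shabat and Yamilov [8]. The link between finite-dimensional algebras of vector fields and linearization goes back to Lie (see [9]).

\section{$M$-reductions and characteristic Lie algebras}

\subsection{Two Lie algebras of vector fields}

Let $\fA$ be a finite-dimensional algebra with product $*$, and put $L_xy=x*y$. Let $\fL\subset gl(\fA)$ be the Lie algebra generated by all $L_x$, and let $\cL\subset GL(\fA)$ be the corresponding connected Lie group. Define vector fields on $\cL$ by
\begin{equation}\label{xi}
 \xi_x(g)=L_{gx}\,g\quad(x\in\fA),\qquad \xi_D(g)=gD\quad(D\in\fL).
\end{equation}
With the bracket $[\xi,\zeta]=d\zeta(\xi)-d\xi(\zeta)$ we have
\begin{equation}\label{comm}
 [\xi_D,\xi_E]=\xi_{[D,E]},\qquad [\xi_D,\xi_x]=\xi_{Dx}.
\end{equation}

Each $g\in GL(\fA)$ defines a product $\mu_g(y,z)=g^{-1}(gy*gz)$, and $\mu_g=\mu_{g'}$ exactly when $g'g^{-1}\in\Aut\fA$. Let $\cO=\{\mu_g:g\in\cL\}$. The differential of $g\mapsto\mu_g$ annihilates a tangent vector $\Phi g$ if and only if $\Phi\in\Der\fA$. The fields \eqref{xi} project to fields $\eta_x,\eta_D$ on $\cO$. At a point $\nu\in\cO$ the first of them is the bilinear map
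\[
 \eta_x(\nu)(y,z)=\nu(\nu(x,y),z)+\nu(y,\nu(x,z))-\nu(x,\nu(y,z)),
\]
which up to sign is the Kantor square of $\nu$ (see [10]).

Let $\fX$ be the Lie algebra generated by the fields $\xi_x$ on $\cL$, and let $\fY$ be the Lie algebra generated by the fields $\eta_x$ on $\cO$. We call them the {\bf characteristic Lie algebras} of $\fA$. The second is a quotient of the first, and they are isomorphic if $\fL\cap\Der\fA=0$.

To compute commutators, define multilinear maps $T_k:\fA^k\to\fL$ by $T_1(x)=L_x$ and
\begin{equation}\label{T}
 T_{k+1}(x,\mathbf y)=\sum_{i=1}^k T_k(y_1,\dots,x*y_i,\dots,y_k)
 -[L_x,T_k(\mathbf y)]-L_{T_k(\mathbf y)x},
\end{equation}
where $\mathbf y=(y_1,\dots,y_k)$. Up to sign and a left--right convention, these are the operators by which Lie monomials act in the extension of [7]. Write $f(x_1,\dots,x_k)=[x_1,[x_2,\dots,[x_{k-1},x_k]\dots]]$. Then
\begin{equation}\label{fT}
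 f(\xi_{x_1},\dots,\xi_{x_k})(g)=T_k(gx_1,\dots,gx_k)\,g .
\end{equation}
Indeed, let $\zeta(g)=Tg$ with $T=T_k(g\mathbf y)$. Then
\begin{align*}
 d\zeta(\xi_x)&=\Big(\sum_iT_k(\dots,gx*gy_i,\dots)+TL_{gx}\Big)g,\\
 d\xi_x(\zeta)&=(L_{Tgx}+L_{gx}T)\,g,
\end{align*}
and the difference is $T_{k+1}(gx,g\mathbf y)g$.

\subsection{The criterion}

\begin{theorem}
Let $\fA$ be a finite-dimensional algebra.
\begin{enumerate}
\item $\fA$ is a standard reduction if and only if $\dim\fX<\infty$.
\item $\fA$ is an $M$-reduction if and only if $\dim\fY<\infty$.
\item For every realization in \textup{(1)} or \textup{(2)}, the corresponding characteristic algebra is a quotient of a subalgebra of $\fG$. If it has dimension $d$, there is a realization with $\dim\fG\le d+\dim\fL+\dim\fA$.
\item Suppose that $\fA$ is a completely reducible $\fL$-module, or that $\fY$ is nilpotent. Then $\fA$ is a split reduction if and only if $\dim\fY<\infty$.
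\end{enumerate}
\end{theorem}

The necessity of these conditions rests on the following fact.

\begin{lemma}
For any $M$-reduction there are multilinear maps $P_k:M^k\to\fK_+$ such that
\[
 f(\mathbf y)-P_k(\mathbf y)\in\fK_-,\qquad \ad P_k(\mathbf y)|_M=T_k(\mathbf y),
\]
where the commutator $f(\mathbf y)$ is taken in $\fG$.
\end{lemma}

\begin{proof}
Put $P_1=R$ and
\[
 P_{k+1}(x,\mathbf y)=\sum_iP_k(\dots,x*y_i,\dots)-[R(x),P_k(\mathbf y)]-R([P_k(\mathbf y),x]).
\]
The second assertion follows by comparison with \eqref{T}. Assume the first for $k$, and write $f=f(\mathbf y)$ and $P=P_k(\mathbf y)$. The subalgebra $\fK_-$ contains
\[
 [x-R(x),f-P]=[x,f]-[R(x),f]+[P,x]+[R(x),P].
\]
Modulo $\fK_-$ we have
\[
 [R(x),f]=\sum_if(\dots,x*y_i,\dots)\equiv\sum_iP_k(\dots,x*y_i,\dots),
\]
and $[P,x]\equiv R([P,x])$ because $[P,x]\in M$. Hence $[x,f]\equiv P_{k+1}(x,\mathbf y)$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
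\emph{Necessity.} Let $\fA=(M,*)$, and suppose that $\sum_\alpha c_\alpha f(\mathbf y_\alpha)=0$ in $\fG$, where the $\mathbf y_\alpha$ are tuples in $M$ of arbitrary lengths $k_\alpha$. Every element of $\fL$ is the restriction of some $\ad p$ with $p\in\fK_+$. So every $g\in\cL$ extends to an automorphism of $\fG$, and $\sum c_\alpha f(g\mathbf y_\alpha)=0$. By Lemma 1, $\sum c_\alpha P_{k_\alpha}(g\mathbf y_\alpha)\in\fH$. Therefore $\sum c_\alpha T_{k_\alpha}(g\mathbf y_\alpha)$ is a derivation, and it is zero if the reduction is standard.

By \eqref{fT}, the fields $\eta_y$ satisfy the same relation, and in the standard case so do the $\xi_y$. The commutators $f$ span any Lie algebra generated by their arguments. Hence $\fY$, and in the standard case $\fX$, is a quotient of the subalgebra of $\fG$ generated by $M$.

\emph{Sufficiency.} Let the pointed manifold $(Z,o)$ be $(\cL,1)$ in case (1) and $(\cO,\mu_1)$ in case (2). Let $F=\bigoplus_{j\ge1}F_j$ be the free Lie algebra over the vector space $F_1=\fA$, on which $\fL$ acts by derivations. By \eqref{comm}, the fields $\xi$, respectively $\eta$, define a homomorphism $\rho$ from $\fL\ltimes F$ to vector fields on $Z$. The image $\rho(F)$ is the characteristic algebra.

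Choose an $\fL$-invariant ideal $J$ of $F$ of finite codimension, with $J\subset[F,F]$ and $\rho(J)=0$. One choice is $J=[F,F]\cap\ker\rho$, of codimension at most $d+\dim\fA$. Put
\begin{gather*}
 \fG=\fL\ltimes F/J,\qquad M=F_1,\qquad R(x)=L_x,\\
 \fK_+=\fL,\qquad \fK_-=\{q\in\fG:\rho(q)(o)=0\}.
\end{gather*}
Then $\fK_-$ is a subalgebra, and $[R(x),y]=x*y$.

For $u\in F$, let $\kappa(u)\in\fL$ be the value at $1$ of the corresponding field on $\cL$. Thus $\kappa(f(\mathbf y))=T_k(\mathbf y)$. The class of $u-\kappa(u)$ lies in $\fK_-$, so $\fG=\fK_++\fK_-$ and $x-R(x)\in\fK_-$. The intersection $\fH$ is zero in case (1), and is $\fL\cap\Der\fA$ in case (2). For a derivation $h$ we have $L_{hx}=[h,L_x]$, so \eqref{red} holds. This proves (1)--(3).

\emph{Splitting.} In case (2), suppose that $F\to F/J$ has an $\fL$-linear section $s$ that is the identity on $F_1$. Put
\[
 \fG_+=\fL,\qquad \fG_-=\{u-\kappa(s(u)):u\in F/J\}\subset\fK_- .
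\]
Then \eqref{dec} holds and $x_+=L_x$ for $x\in M$. The maps $T_k$ are built from the product, so $\kappa(hu)=[h,\kappa(u)]$ for $h\in\fH$. Hence $\fH$ preserves $\fG_-$ as well as $\fG_+$. Since $\fK_-=\fG_-\oplus\fH$ is a subalgebra, $\fH_0=[\fG_-,\fG_-]_+$ lies in $\fH$, and \eqref{gs} follows.

It remains to find $s$. If $\fA$ is completely reducible, then $\fL$ is reductive and its centre acts semisimply. All $F_j\subset\fA^{\otimes j}$ are then completely reducible, so $J$ has an invariant complement in $[F,F]$. If $\fY$ is nilpotent of class at most $k$, where $k\ge1$, take $J=\bigoplus_{j>k}F_j$, with the complement $F_1\oplus\dots\oplus F_k$.
\end{proof}

\begin{remark}
No Lie algebra has to be guessed in order to apply Theorem 1. The characteristic algebra is finite-dimensional exactly when, for some $k$, the commutators of length $k+1$ are linear combinations of shorter ones. The proof then constructs the decomposition.
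\end{remark}

\section{Nonassociative algebras and $M$-reductions}

\subsection{Higher $SS$-algebras and graded Lie algebras}

Formula \eqref{T} gives
\[
 T_2(x,y)=L_{x*y}-L_{y*x}-[L_x,L_y].
\]
The element $T_2(x,y)z$ is the skew-symmetrized associator $[x,y,z]$ of [1]. An algebra is left-symmetric if $T_2=0$, and it is an $SS$-algebra if all $T_2(x,y)$ are derivations.

For $k\ge1$, we call $\fA$ an {\bf $LS_k$-algebra} if $T_{k+1}=0$, and an {\bf $SS_k$-algebra} if all $T_{k+1}(x_0,\dots,x_k)$ are derivations. Each condition is one multilinear identity, of degree $k+2$ and $k+3$ respectively. By \eqref{fT}, they say that $\fX$, respectively $\fY$, is nilpotent of class at most $k$. The case $k=1$ of the next statement contains Theorem 3 of [1] for finite-dimensional algebras.

\begin{theorem}\
\begin{enumerate}
\item Let $\fG=\fG_0\oplus\dots\oplus\fG_k$ be a finite-dimensional graded Lie algebra, with $[\fG_i,\fG_j]=0$ for $i+j>k$. Let $\fG_+=\fG_0$, and let $\fG_-$ be a complement satisfying \eqref{gs}. Then $M=\fG_1$ is an $SS_k$-algebra. If $\fG_-$ is a subalgebra, it is an $LS_k$-algebra.
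\item Every finite-dimensional $SS_k$-algebra or $LS_k$-algebra arises in the corresponding way.
\end{enumerate}
\end{theorem}

\begin{proof}
Commutators of $k+1$ elements of $\fG_1$ vanish. By Lemma 1 the values of $P_{k+1}$ lie in $\fH$, which gives (1). For (2), take $J=\bigoplus_{j>k}F_j$ in the proof of Theorem 1. The resulting algebra is $\fL\oplus F_1\oplus\dots\oplus F_k$.
\end{proof}

\begin{remark}
The $G$-algebras are defined in [1] by Lie admissibility together with the identity
\begin{equation}\label{G}
 v*[x,y,z]=[v*x,y,z]+[x,v*y,z]+[x,y,v*z].
\end{equation}
This identity says that $[x,y,z]$ is $\cL$-equivariant, and by \eqref{T} it implies $T_3(v,x,y)=-L_{[x,y,v]}$. So \eqref{fT} gives $[\xi_v,[\xi_x,\xi_y]]=-\xi_{[x,y,v]}$, and $\dim\fX\le N(N+1)/2$ for $N=\dim\fA$. Thus \eqref{G} alone makes $\fA$ a standard reduction.
\end{remark}

\begin{example}
For $c\in\C$, let $\mathfrak B_c$ be the two-dimensional algebra with
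\[
 e_1*e_1=e_1,\qquad e_1*e_2=ce_2,\qquad e_2*e_1=0,\qquad e_2*e_2=e_2 .
\]
Here $\cL=\{\diag(a,b)\}$. No nonzero diagonal operator is a derivation, so $\fY\cong\fX$. We have
\begin{gather*}
 \xi_{e_1}=a^2\partial_a+cab\,\partial_b,\qquad \xi_{e_2}=b^2\partial_b,\\
 (\ad\xi_{e_1})^j\xi_{e_2}=c(c+1)\cdots(c+j-1)\,a^jb^2\partial_b ,
\end{gather*}
and the fields $a^jb^2\partial_b$ commute. Hence $\mathfrak B_c$ is an $M$-reduction if and only if $c=1-n$ for an integer $n\ge1$. In that case $\fX$ has dimension $n+1$ and nilpotency class $n$.

For $n\ge2$, the algebra $\mathfrak B_{1-n}$ is therefore an $LS_n$-algebra and not an $SS_{n-1}$-algebra. For $n\ge3$ it is not a $G$-algebra either. Both series of identities are thus strictly increasing already in dimension two, and $\dim\fG$ cannot be bounded in terms of $\dim M$.
\end{example}

\subsection{Algebras with a unit}

\begin{theorem}\
\begin{enumerate}
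\item Suppose that $\fL$ contains the identity operator. Then $\fA$ is an $M$-reduction if and only if it is an $SS_k$-algebra for some $k$, and it is then a split reduction. It is a standard reduction if and only if it is an $LS_k$-algebra for some $k$.
\item An algebra with a two-sided unit is an $M$-reduction if and only if it is an $SS$-algebra. It is a standard reduction if and only if it is left-symmetric.
\end{enumerate}
\end{theorem}

\begin{proof}
The identities are sufficient by Theorem 2. Conversely, let $D$ be the identity operator. By \eqref{comm}, $\ad\rho(D)$ acts on $\rho(F_j)$ as multiplication by $j$. If $\rho(F)$ is finite-dimensional, only finitely many eigenvalues occur, so $\rho(F_{k+1})=0$ for some $k$. This proves (1).

If $e$ is a two-sided unit, then $L_e$ is the identity and $T_2(x,y)e=0$. Induction in \eqref{T} gives
\[
 T_{k+1}(e,\dots,e,x,y)=k!\,T_2(x,y).
\]
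So the identities $SS_k$ and $LS_k$ imply $SS_1$ and $LS_1$.
\end{proof}

\begin{comments}
The hypothesis of (1) holds if $\fA$ has a left unit. It also holds if $\fA$ is an irreducible $\fL$-module and $\operatorname{tr}L_x\ne0$ for some $x$. The algebras $\mathfrak B_c$ have the left unit $e_1+(1-c)e_2$, so all values of $k$ are needed in (1).

Every nilpotent algebra is an $LS_k$-algebra for large $k$, and every nontrivial identity fails in some finite-dimensional nilpotent algebra. Hence no nontrivial identity holds in all $M$-reductions. The full class, unlike those of [1], cannot be defined by identities.
\end{comments}

\section{Integrable ODEs of any order, related to $M$-reductions}

Given an $M$-valued function $U(t)$, consider the problem
\begin{equation}\label{geq}
 g_t=L_{gU}\,g,\qquad g(0)=1 .
\end{equation}
For constant $U$, the function $m=gU$ solves the top \eqref{top} with $m(0)=U$. By a \emph{quasi-polynomial} we mean a finite linear combination of functions $t^je^{\lambda t}$. Part (1) below adapts the idea of [2] to the assumptions \eqref{red}.

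\begin{theorem}
Let $M$ be an $M$-reduction, and let $U$ be holomorphic in a simply connected domain $\Omega\ni0$.
\begin{enumerate}
\item Problem \eqref{geq} reduces to three linear systems of ODEs, solved in succession. There is a function $\tau$, holomorphic in $\Omega$ with $\tau(0)=1$, such that $g$ continues along every path in $\Omega$ that avoids the zeros of $\tau$.
\item If $U$ is constant, then $\tau$ is a quasi-polynomial. If in addition the reduction is standard, the structure constants of $\mu_{g(t)}$ are ratios of quasi-polynomials.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\fP$ be a complement to $\fH$ in $\fK_+$, and let $\pi$ project $\fG$ onto $\fP$ along $\fK_-$. The operators $A,B,C,H$ below are automorphisms of $\fG$ equal to $1$ at $t=0$.

First solve $C_t=C\ad U$, and put
\[
 \tau=\det(\pi C|_{\fP}),\qquad p=(\pi C|_{\fP})^{-1}\pi CU .
\]
Then $p\in\fK_+$ and $C(U-p)\in\fK_-$.

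Next solve $A_t=A\ad p$. The operator $A$ preserves $\fK_+$ and $M$. The operator $B=CA^{-1}$ satisfies $B_t=\ad(C(U-p))\,B$, so it preserves $\fK_-$. Consequently
\begin{equation}\label{AC}
 Aq\in\fK_-\iff Cq\in\fK_-\qquad(q\in\fG).
\end{equation}
In particular $AU-Ap\in\fK_-$, and therefore $h=R(AU)-Ap$ lies in $\fK_+\cap\fK_-=\fH$.

Finally solve $H_t=H\ad h$. By \eqref{red}, $H$ preserves $M$ and commutes with $R$. Hence
\[
 (HA)_t=H\ad(h+Ap)\,A=H\ad(R(AU))\,A=\ad(R(HAU))\,HA,
\]
and $g=HA|_M$ solves \eqref{geq}. The coefficients of the last two systems are holomorphic along paths on which $\tau\ne0$. This proves (1).

For constant $U$ we have $C=\exp(t\ad U)$, whose entries are quasi-polynomials. In the standard case $H=1$ and $\mu_g(y,z)=[q,z]$, where $q=A^{-1}R(Ay)\in\fK_+=\fP$. Since $A(y-q)\in\fK_-$, relation \eqref{AC} gives $q=(\pi C|_\fP)^{-1}\pi Cy$. This proves (2).
\end{proof}

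If $g$ solves \eqref{geq} and $X=gU$, then $(\partial_t-L_X)^jX=gU^{(j)}$. Thus the equation
\begin{equation}\label{high}
 (\partial_t-L_X)^nX+\sum_{j=0}^{n-1}c_j(t)\,(\partial_t-L_X)^jX=0,
\end{equation}
with holomorphic scalar coefficients $c_j$, is solved by $X=gU$ whenever $U^{(n)}+\sum c_jU^{(j)}=0$. The initial data of $X$ and $U$ are related by an invertible triangular substitution, so all solutions are obtained. Hence \eqref{high} is linearizable for every $n$. For $n=2$ and constant $c_j$ it is the second order equation of [1], since
\[
 (\partial_t-L_X)^2X=X_{tt}-2X*X_t-X_t*X+X*(X*X).
\]

Theorem 4 also locates the singularities of the top. On all its branches, a solution can be singular only at zeros of one quasi-polynomial. By Jensen's formula there are $O(r)$ such zeros in the disc $|t|\le r$. This excludes natural boundaries and nonconstant elliptic solutions. The singularities themselves can be as complicated as those of any linear equation with rational coefficients, as the next example shows.

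\begin{example}
On triples $X=(v,w,y)$ of square matrices of a fixed size, define operators
\[
 \Lambda_s(v,w,y)=(sv,sw,0),\qquad D_s(v,w,y)=([s,v],[s,w],sy),
\]
and put $L_X=\Lambda_v+D_w$. We have
\[
 [\Lambda_s,\Lambda_r]=[D_s,\Lambda_r]=\Lambda_{[s,r]},\qquad [D_s,D_r]=D_{[s,r]}.
\]
It follows that every $D_s$ is a derivation, and that $T_2(X,X')=D_{vw'-v'w+[w,w']}$. So this is an $SS$-algebra. Its top is
\[
 v_t=v^2+[w,v],\qquad w_t=vw,\qquad y_t=wy .
\]
The solution with initial value $(V,W,1)$ is
\[
 v=y(1-tV)^{-1}Vy^{-1},\qquad w=y(1-tV)^{-1}Wy^{-1},
\]
where $y_t=y(1-tV)^{-1}W$ and $y(0)=1$.

Now let a row vector $\psi$ satisfy $\psi_t=\psi N(t)$, where $N$ is any rational matrix regular at $0$. The Taylor coefficients of $N$ satisfy a linear recurrence, so $N=A_1(1-tA_2)^{-1}A_3$ with constant matrices $A_i$. The row $\Psi=(\psi,\psi A_1)$ satisfies $\Psi_t=\Psi(1-tV)^{-1}W$ for
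\[
 V=\begin{pmatrix}0&0\\0&A_2\end{pmatrix},\qquad
 W=\begin{pmatrix}0&0\\A_3&A_3A_1\end{pmatrix}.
\]
Hence $\Psi=\Psi(0)y(t)$. Every solution of every such linear system is therefore a linear image of a solution of an $SS$-top.
\end{example}

\section{The tops associated with two-dimensional algebras}

A top determines only the symmetric part of the product. The following classification allows any skew-symmetric part and any finite-dimensional $\fG$.

\begin{theorem}
A system $x_t=P(x,y)$, $y_t=Q(x,y)$, where $P$ and $Q$ are quadratic forms, is the top of an $M$-reduction if and only if a linear change of variables brings it to one of the forms
\begin{align*}
 \textup{(a)}\quad&x_t=\alpha x^2,&&y_t=\beta xy+\gamma x^2;\\
 \textup{(b)}\quad&x_t=x^2,&&y_t=y^2+(1-n)xy,\qquad n=1,2,\dots;\\
 \textup{(c)}\quad&x_t=0,&&y_t=y^2-xy;\\
 \textup{(d)}\quad&x_t=x^2-xy,&&y_t=y^2-xy;\\
 \textup{(e)}\quad&x_t=x^2+3xy,&&y_t=y^2+3xy.
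\end{align*}
Each of these systems is the top of a standard reduction.
\end{theorem}

We need a variant of a classical argument of Briot and Bouquet.

\begin{lemma}
Let $\omega=\varphi(w)\,dw$, where $\varphi'/\varphi$ is rational. Suppose that a nonconstant ratio of quasi-polynomials $w(t)$ locally satisfies $\omega=dt$. Then, after a M\"obius transformation of $w$, the form $\omega$ is a constant multiple of
\[
 w^{1/n-1}dw\quad(n=1,2,\dots),\qquad w^{-1}dw,\qquad\text{or}\qquad (w(1-w))^{-1/2}dw .
\]
\end{lemma}

\begin{proof}
Let $S$ consist of $\infty$ and the poles of $\varphi'/\varphi$. The local inverse $t(w)=\int\omega$ continues along all paths in $\mathbb P^1\setminus S$. Its branches differ by the elements of a group $\Gamma$ of affine maps of $\C$. Continuing the identity $w(t(w))=w$ shows that $w(t)$ is $\Gamma$-invariant. Continuing $t(w(t))=t$ in the connected set $\C\setminus w^{-1}(S)$ shows that two points of this set with the same image are $\Gamma$-equivalent.

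The translations in $\Gamma$ are periods of $w$. They form a discrete group of rank at most one, because $w$ has $O(r)$ poles in $|t|\le r$. If the rank is zero, $\Gamma$ is abelian and has a fixed point $t_0$. It is finite cyclic, as the expansion of $w$ at $t_0$ shows. If the rank is one, the linear parts of its elements are $\pm1$.

So $\C/\Gamma$ is $\C$ or $\C^*$, with coordinate $s=(t-t_0)^n$, $s=e^{\lambda t}$ or $s=\sin^2\lambda(t-t_0)$. The meromorphic function $w(s)$ is open, and it is injective outside $w^{-1}(S)$. Hence it is injective, and so is a M\"obius transformation. Expressing $dt$ through $s$ gives the three forms.
\end{proof}

\begin{proof}[Proof of Theorem 5]
\emph{Realization.} Write $u=xe_1+ye_2$. We give an algebra with $\dim\fX<\infty$ for each system.

For (a), take $L_u=x\left(\begin{smallmatrix}\alpha&0\\\gamma&\beta\end{smallmatrix}\right)$; then $\xi_{e_2}=0$. For (b), take $\mathfrak B_{1-n}$. For (c), take $L_u=(y-x)\diag(0,1)$; on $\cL=\{\diag(1,b)\}$ the generators are $-b\partial_b$ and $b^2\partial_b$. For (d), take $L_u=(x-y)\diag(1,-1)$; on $\cL=\{\diag(a,a^{-1})\}$ the generators are $a^2\partial_a$ and $-\partial_a$. For (e), take the algebra $\fA_7$ of [1], with
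\[
 L_{e_1}=\begin{pmatrix}1&1\\0&2\end{pmatrix},\qquad
 L_{e_2}=\begin{pmatrix}2&0\\1&1\end{pmatrix}.
\]
It is left-symmetric, since $[L_{e_1},L_{e_2}]=L_{e_2}-L_{e_1}=L_{e_1*e_2-e_2*e_1}$.

\emph{A necessary condition.} Let the system be the top of an $M$-reduction $\fA$. Put $K=xQ-yP$. If $K=0$, then $(P,Q)=\ell\cdot(x,y)$ for a linear form $\ell$, and we are in case (a).

Let $K\neq0$, and put $z=y/x$, $k(z)=K(1,z)$ and $p(z)=P(1,z)$. Then $z_t=xk(z)$ and $x_t=x^2p(z)$. So on a generic solution $dt$ is a constant multiple of
\begin{equation}\label{om}
 \omega=\exp\Big(-\int\frac{p}{k}\,dz\Big)\frac{dz}{k}.
\end{equation}
The group $\Sigma$ of linear symmetries of the system contains $\Aut\fA$. It contains no scalar matrix other than $1$, so it acts faithfully on the $z$-line. It permutes the roots of $K$, respecting multiplicities, and it multiplies $\omega$ by constants.

Suppose that $\Sigma$ is finite, and let $w(z)$ be a nonconstant $\Sigma$-invariant rational function. Then $\Der\fA=0$ and $\fX\cong\fY$, so by Theorem 1 we may take the reduction to be standard. Regard $w$ as a function of $u$, and fix a generic $u_0$. The rational function $g\mapsto w(gu_0)$ on $GL_2$ is regular at $1$ and invariant under left multiplication by $\Aut\fA$. The map $g\mapsto\mu_g$ identifies $\Aut\fA\backslash GL_2$ with a locally closed variety of products. Hence this function is a ratio of polynomials in the structure constants of $\mu_g$, with denominator nonzero at $g=1$.

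By Theorem 4(2), $w(z(t))$ is a ratio of quasi-polynomials. \emph{Lemma 2 therefore applies to $\omega$ written in the variable $w$}, whenever its coefficient has a rational logarithmic derivative in $w$. This will be so in all cases below.

\emph{$K$ has a multiple root.} After a linear change, $K=x^2y$ or $K=x^3$. Then $P=x(p_0x+p_1y)$ and $Q=(K+yP)/x$. If $p_1=0$ we get (a), so let $p_1\ne0$.

For $K=x^2y$ we have $\omega=z^{-1-p_0}e^{-p_1z}dz$. The group $\Sigma$ fixes $0$ and $\infty$, and is therefore trivial; take $w=z$. For $K=x^3$, the form $\omega$ is proportional to $e^{-p_1\zeta^2/2}d\zeta$, where $\zeta=z+p_0/p_1$. Here $\Sigma\subset\{\zeta\mapsto\pm\zeta\}$; take $w=\zeta^2$. In both cases $\omega$ has an essential singularity at $w=\infty$, contrary to Lemma 2.

\emph{$K$ has three simple roots.} After a linear change, $K=xy(x-y)$ and $P=x(\alpha x+\beta y)$. Then
\[
 \omega=z^{\theta_0-1}(1-z)^{\theta_1-1}dz,\qquad \theta_0=-\alpha,\quad\theta_1=\alpha+\beta .
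\]
The exponent at infinity, defined in the same way, is $\theta_\infty=1-\theta_0-\theta_1$. The roots can be sent to $0,1,\infty$ in any order. So the unordered triple of exponents determines the system up to a linear change. The group $\Sigma$ consists of permutations of the roots that preserve their exponents.

A regular point of $\omega$ has exponent $1$. Thus Lemma 2 allows only the following triples in the variable $w$:
\begin{equation}\label{list}
 (\tfrac1n,-\tfrac1n,1),\qquad(0,0,1),\qquad(\tfrac12,\tfrac12,0).
\end{equation}
If the three exponents are distinct, take $w=z$; the triple itself then lies in \eqref{list}.

If $\theta_0=\theta_1=\theta\ne\theta_\infty$, take $w=4z(1-z)$. In this variable the triple is $(\theta,\frac12,\frac12-\theta)$, which forces $\theta\in\{1,0,\frac12,-\frac12\}$. The first three values give original triples that lie in \eqref{list}, and the last gives $(-\frac12,-\frac12,2)$.

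If all three exponents equal $\frac13$, take $w=\dfrac{4(z^2-z+1)^3}{27z^2(1-z)^2}$. The new triple is $(\frac12,\frac13,\frac16)$, which is not allowed.

Finally, \eqref{om} shows that (b), (c) and (d) have the three triples \eqref{list}, in that order, and that (e) has the triple $(-\frac12,-\frac12,2)$.
\end{proof}

\begin{comments}
The series (b) is known from the classification of quadratic vector fields with single-valued solutions by Ghys and Rebelo [11]. System (e) appears in [1].

Only finitely many systems of the series (b) are tops of $G$-algebras or $SS$-algebras, whatever skew-symmetric part is chosen. Indeed, both classes are given by polynomial equations in the structure constants. So the values of $c$ for which $x_t=x^2$, $y_t=y^2+cxy$ is such a top form a constructible subset of $\C$. For $c\ne1$ this system has the triple $(\frac1{1-c},-\frac1{1-c},1)$, so the subset is countable by Theorem 5. Hence it is finite. The factorization method thus yields infinitely many inequivalent planar systems that are not tops of algebras in either class of [1].
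\end{comments}

\end{document}
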